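\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calY}{\mathcal Y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Dir}{\slashed D}
\newcommand{\delbar}{\overline\partial}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\scal}{scal}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Tian--Yau metrics in all dimensions:\\
sharp Fredholm theory, weighted Hodge cohomology and rigidity}
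\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weights for which the Hodge Laplacian and the Hodge--de Rham operator are Fredholm on a manifold asymptotic to the Calabi ansatz, and compute their indices, in every dimension and degree. The metric need only converge to the model in $\calC^0$, at no particular rate; for the scalar Laplacian it need only be quasi-isometric to the model. We then identify the $L^2$ harmonic forms and, for K\"ahler metrics, find the dimension of the space of harmonic forms at every nonindicial weight. This extends, and in one place corrects, four-dimensional results of Mazzeo and Zhu. Finally, we prove that a metric of nonnegative scalar curvature with a Calabi end and a compatible spin structure is Calabi--Yau.
\end{abstract}

\section{Introduction}
Tian and Yau \cite{TY} constructed complete Calabi--Yau metrics on the complement of a smooth anticanonical divisor $D$ in a Fano manifold. In real dimension four these are gravitational instantons of type ALH*, see also \cite{Hein}, and they arise as bubbles when K3 surfaces collapse \cite{hsvz}. Hein, Sun, Viaclovsky and Zhang \cite{hsvz2} extended the construction to weak Fano manifolds, and Y.\ Chen \cite{Chen} extended it to K\"ahler classes without compact support. All of these metrics converge to the Calabi model at infinity, though Chen's do so only at a slow polynomial rate. The model has three length scales. In complex dimension $n$, the cross-section at distance $z^{(n+1)/2}$ is a circle bundle over $D$, with base of diameter $z^{1/2}$ and fibers of length $z^{(1-n)/2}$.

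The scalar Laplacian on these spaces is treated by separation of variables in \cite{hsvz,SZ,Chen}. Mazzeo and Zhu \cite{MZ} studied it, and the Hodge--de Rham operator, by means of the $\mathbf a$-calculus of Grieser and Hunsicker \cite{GH}. Their main theorem says that in dimension four the scalar Laplacian is Fredholm on weighted spaces, apart from two exceptional weights. They note that the method extends to higher dimensions. It requires the metric to be regular at the boundary of a compactification and adapted to the fibration there. Their applications to Hodge cohomology and to deformations are four-dimensional.

This paper has three goals. The first, Theorem~\ref{thm:main}, is a Fredholm theorem for every $n\ge2$ and every form degree, with the exact set of exceptional weights and an explicit index. We assume only that $|g-g_C|\to0$, where $g_C$ is the model, with no rate and no control of derivatives. For functions we assume only that $g$ is quasi-isometric to $g_C$. An example shows that this is not enough for $1$-forms.

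The second goal is to compute the kernels and cokernels. The $L^2$ harmonic forms are identified with the image of $H^*_c(M)\to H^*(M)$ in Theorem~\ref{thm:L2}. On an $\mathrm{ALH}^*_b$ instanton this space has dimension $9-b$, rather than the $11-b$ stated in \cite[\S5]{MZ}. Theorems~\ref{thm:weighted} and~\ref{thm:kahler} go on to give the dimension of the space of harmonic forms at \emph{every} nonindicial weight when $g$ is K\"ahler. The answer depends only on the cohomology of $M$ and $D$, and on the K\"ahler class.

The third goal concerns deformations. Theorem~\ref{thm:rigid} says that a metric with $\scal\ge0$ which is asymptotic to the Calabi model, on a manifold with a compatible spin structure, is Calabi--Yau. Thus the classification of \cite{hsvz2} holds with no complex structure assumed, and Ricci-flat deformations of Tian--Yau metrics remain K\"ahler. This theorem does require control of one derivative, and we do not know whether $\calC^0$ convergence suffices. We also do not construct the higher dimensional moduli space as a manifold.

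We use no pseudodifferential operators. The splitting into harmonic and nonharmonic modes along the cross-section is the one in \cite{HHM,MZ}, and the harmonic modes are handled as in \cite{LM}. The other modes are removed by a chain homotopy. The metric is then allowed to enter only through the Hodge star, an idea familiar from Lipschitz Hodge theory \cite{Tel,AKM}. The cutoff argument in Theorem~\ref{thm:L2} is that of Carron \cite{Car}, who reaches the same answer for a class of parabolic ends with expanding cross-sections. The rigidity theorem combines Witten's spinor argument \cite{Wit} with the observation, going back to \cite{APS} for cylindrical ends, that half of the harmonic spinors at infinity extend to the interior. Related rigidity theorems in the compact and ALE settings appear in \cite{DWW,KP}.

Sections 2 and 3 describe the geometry and the function spaces, and Section 4 proves the Fredholm theorem. The last two sections contain the applications.

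\section{Asymptotic geometry}

\noindent{\bf The Calabi model.} Fix $n\ge2$, and write throughout
\[
m=n-1,\qquad \kappa=\tfrac{n+1}{2}.
\]
Let $(D,g_D,\omega_D)$ be a compact connected K\"ahler manifold of complex dimension $m$. Let $Y\to D$ be a principal circle bundle with a connection form $\Theta$ such that $d\Theta=\omega_D$. The generator $T$ of the circle action satisfies $\Theta(T)=1$ and may have any period. On $(1,\infty)_z\times Y$, set
\begin{equation}\label{model}
g_C=z^m\,dz^2+z\,g_D+z^{-m}\Theta^2,\qquad \omega_C=d(z\Theta).
\end{equation}
This is K\"ahler, and $\vartheta=z^m dz+i\Theta$ has type $(1,0)$. When $D$ is Calabi--Yau it is the Calabi ansatz, up to scale. We do not need $g_D$ to be Ricci-flat until Section~6.

The volume form is $z^m\,dz\,dV_Y$, and the slice $Y_z=\{z\}\times Y$ has area proportional to $z^{m/2}$. If $\alpha$ is a $j$-form on $D$, then
\begin{equation}\label{lengths}
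|dz|=z^{-m/2},\quad |d\log z|=z^{-\kappa},\quad |\Theta|=z^{m/2},\quad |\alpha|=z^{-j/2}|\alpha|_D.
\end{equation}
We write $|u|_z^2=\int_Y|u|^2(z,\cdot)\,dV_Y$, so that
\begin{equation}\label{slice}
\Big|\int_{Y_z}u\wedge v\Big|\le Cz^{m/2}|u|_z|v|_z .
\end{equation}
The space of primitive harmonic $j$-forms on $D$ is denoted $\calP^j$, and its dimension $p_j$. Thus $p_j=b_j(D)-b_{j-2}(D)$ for $0\le j\le m$, and $p_j=0$ otherwise.

\medskip

\noindent{\bf Three classes of metrics.} Let $M^{2n}$ be a connected oriented manifold which is identified outside a compact set with $(1,\infty)\times Y$. Extend $z$ to a smooth positive function on $M$, and fix a metric $g_0$ which equals $g_C$ for $z\ge2$.

\begin{definition}
A smooth metric $g$ on $M$ is of \emph{Calabi type} if $C^{-1}g_0\le g\le Cg_0$ for some $C$. It is \emph{$\calC^0$-Calabi} if $|g-g_C|\to0$ as $z\to\infty$. It is \emph{$\calC^0$-Calabi K\"ahler} if, in addition, it is K\"ahler and its K\"ahler form satisfies $|\omega-\omega_C|\to0$.
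\end{definition}

The metrics of \cite{TY,hsvz2,Chen}, which we call Tian--Yau metrics, are $\calC^0$-Calabi K\"ahler. For these, $M=X\setminus D$, where $X$ is compact K\"ahler and $D=\{s=0\}$ is a smooth anticanonical divisor with ample normal bundle, and $z^n$ is comparable to $-\log|s|$.

\section{Fundamentals of analysis on weighted spaces}
In this section $g$ is any metric of Calabi type.

\subsection{Function spaces}
Let $L^2_\gamma$ be the space of forms with
\[
\|u\|_\gamma^2=\int_M|u|^2z^{-2\gamma-n}\,dV<\infty .
\]
A form of length $z^\lambda$ lies in $L^2_\gamma$ precisely when $\lambda<\gamma$. We have $L^2=L^2_{-n/2}$, and the $L^2$ pairing identifies the dual of $L^2_\gamma$ with $L^2_{-n-\gamma}$. Define also the Hilbert space
\[
\calD_\gamma=\{u\in L^2_\gamma:\ du,\ \delta u\in L^2_{\gamma-\kappa}\}.
\]

The letter $P$ stands either for $d+\delta$, which has order $q=1$, or for the Hodge Laplacian $\Delta_k$ on $k$-forms, which has order $q=2$. We study the map
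\[
P_\gamma:\ \Dom P_\gamma=\{u\in L^2_\gamma: Pu\in L^2_{\gamma-q\kappa}\}\longrightarrow L^2_{\gamma-q\kappa},
\]
where the domain has the graph norm. The dual weight is $\gamma^*=q\kappa-n-\gamma$. It equals $1-\gamma$ for $\Delta_k$ and $-m/2-\gamma$ for $d+\delta$. We write $\calH^k_\gamma$ for the kernel of $\Delta_k$ in $L^2_\gamma$, and $L^2\calH^k=\calH^k_{-n/2}$.

\begin{lemma}\label{lem:basic}
{\rm(a)} $\calC_c^\infty$ is dense in $\calD_\gamma$, and $\|u\|_{\calD_\gamma}\le C(\|u\|_\gamma+\|Pu\|_{\gamma-q\kappa})$ for all $u\in\Dom P_\gamma$.

{\rm(b)} Every element of $\calH^k_{1/2}$ is closed and coclosed.

{\rm(c)} The annihilator of $\ran P_\gamma$ is $\ker P_{\gamma^*}$.

{\rm(d)} $P_\gamma$ has finite dimensional kernel and closed range if and only if, for some $R$ and $C$,
\begin{equation}\label{E}
\|u\|_\gamma\le C\|Pu\|_{\gamma-q\kappa}\qquad\text{for all } u\in\calC^\infty_c(\{z>R\}).
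\end{equation}
Hence $P_\gamma$ is Fredholm if and only if \eqref{E} holds at both $\gamma$ and $\gamma^*$. In particular, this property depends only on the metric near infinity.
\end{lemma}

\begin{proof}
Let $\chi_R=\chi(z/R)$ equal $1$ for $z\le R$ and $0$ for $z\ge2R$, so that $|d\chi_R|\le Cz^{-\kappa}$. Density follows by multiplying by $\chi_R$ and mollifying. Set $B(u,v)=\langle(d+\delta)u,(d+\delta)v\rangle$. For a compactly supported function $f$,
\begin{equation}\label{IMS}
\|d(fu)\|^2+\|\delta(fu)\|^2=\|(d+\delta)(fu)\|^2=B(u,f^2u)+\big\|\,|df|\,u\big\|^2 .
\end{equation}
Take $f=\chi_Rz^{1/2-\gamma}$, for which $|df|\le Cz^{-\gamma-n/2}$, and let $R\to\infty$. This proves (a). When $\gamma=1/2$ the last term in \eqref{IMS} tends to zero, which proves (b).

By (a), $\langle Pu,v\rangle=\langle u,Pv\rangle$ for $u\in\Dom P_\gamma$ and $v\in\Dom P_{\gamma^*}$. Thus $P_\gamma$ and $P_{\gamma^*}$ are mutually adjoint, and $\calC^\infty_c$ is a core for each. This gives (c).

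If \eqref{E} holds, then by interior estimates
\[
\|u\|_\gamma\le C(\|Pu\|_{\gamma-q\kappa}+\|u\|_{L^2(K)})
\]
on $\Dom P_\gamma$, for some compact $K$. Rellich's theorem then gives finite dimensional kernel and closed range. If \eqref{E} fails for every $R$, there are unit vectors $u_i$ with disjoint supports and $Pu_i\to0$, which is incompatible with these two properties.
\end{proof}

\subsection{Varying the metric and the weight}
The domain of $\Delta_k$ is sensitive to derivatives of $g$, so we pass to the weak form $B_\gamma:\calD_\gamma\to(\calD_{1-\gamma})^*$, $u\mapsto B(u,\cdot)$, acting on $k$-forms.

\begin{lemma}\label{lem:weak}
The maps $B_\gamma$ and $(\Delta_k)_\gamma$ have the same kernel and isomorphic cokernels. One is Fredholm if and only if the other is.
\end{lemma}

\begin{proof}
We have $L^2_{\gamma-2\kappa}\subset(\calD_{1-\gamma})^*$, and by Lemma~\ref{lem:basic}(a) the preimage of this subspace under $B_\gamma$ is $\Dom(\Delta_k)_\gamma$. Multiplication by $z^{1-2\gamma}$ is an isomorphism $\calD_\gamma\to\calD_{1-\gamma}$. So \eqref{IMS} and the Lax--Milgram theorem show that $B_\gamma+Cz^{-2\kappa}$ is invertible for large $C$. It follows that $(\calD_{1-\gamma})^*=\ran B_\gamma+L^2_{\gamma-2\kappa}$, and the natural map between the cokernels is bijective.
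\end{proof}

\begin{lemma}\label{lem:cont}
The Fredholm property of $P_\gamma$ and its index are preserved by small changes of $\gamma$, and by changes of $g$ which are small in the uniform norm.
\end{lemma}

\begin{proof}
For the first statement, conjugate $d+\delta$ or $B_\gamma$ by $z^\epsilon$. The result depends continuously on $\epsilon$ in operator norm.

For the second, note that $W_\gamma=\{u\in L^2_\gamma:du\in L^2_{\gamma-\kappa}\}$ does not depend on $g$. The operator
\begin{equation}\label{Ag}
A_g:W_\gamma\oplus W_\gamma\to L^2_\gamma,\qquad A_g(u,v)=v-*_gu,
\end{equation}
is norm continuous in $g$, and its kernel is identified with $\calD_\gamma(g)$. It is also surjective. Indeed, any $f\in L^2_\gamma$ is the sum of a closed form and a form $f'$ which is orthogonal in $L^2_\gamma$ to all closed forms. Then $\delta(z^{-2\gamma-n}f')=0$, so $*f'\in W_\gamma$.

If $S$ is a right inverse of $A_{g_1}$ and $g$ is near $g_1$, then $1-S(A_gS)^{-1}A_g$ maps $\ker A_{g_1}$ isomorphically to $\ker A_g$, continuously in $g$. This can be done in each degree separately. With these identifications, $du$ and $\delta_gu=-*_gdv$ depend continuously on $g$. Hence $d+\delta_g$ and $B_\gamma$ become norm continuous families between fixed spaces.
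\end{proof}

\section{Fredholm theory}
We first analyze the model, one component at a time, and then pass to general metrics.

\medskip

\noindent{\bf Decomposition of the de Rham complex.} A circle-invariant form on the end is a combination of $1$, $dz$, $\Theta$ and $dz\wedge\Theta$, with coefficients which are $z$-dependent forms on $D$. On such forms,
\begin{equation}\label{dsplit}
d=dz\wedge\partial_z+d_D+\omega_D\wedge\iota_T .
\end{equation}
Here, and below, odd operators on $D$ are extended so as to anticommute with $dz\wedge$, $\Theta\wedge$ and $\iota_T$. Let $\Pi$ be the operator which averages over the circle and then projects the four coefficients to harmonic forms on $D$. It is an orthogonal projection on each slice. Since $D$ is K\"ahler, $\Pi$ commutes with $d$, with $\omega_C\wedge$, with their $g_C$-adjoints, and with the decomposition into types.

\begin{lemma}\label{lem:homotopy}
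There is an operator $Q$ of degree $-1$, acting on each slice separately, such that
\[
dQ+Qd=1-\Pi,\qquad |Qu|_z\le Cz^{1/2}|u|_z .
\]
\end{lemma}

\begin{proof}
On forms with zero circle average, take $Q=\iota_T\mathcal L_T^{-1}$. The identity is Cartan's formula, and the norm is $O(z^{-m/2})$.

On invariant forms, let $Q_0=\delta_DG_D$, where $G_D$ is the Green operator of $D$. By \eqref{dsplit},
\[
dQ_0+Q_0d=1-\Pi+N,\qquad N=[Q_0,\omega_D\wedge]\,\iota_T .
\]
This equation shows that $N$ commutes with $d$. Moreover $N^2=0$ and $\Pi N=0$. Hence $Q=Q_0(1-N)$ satisfies
\[
dQ+Qd=(1-\Pi+N)(1-N)=1-\Pi.
\]
By \eqref{lengths}, $Q_0$ has norm $O(z^{1/2})$ and $N$ has norm $O(z^{-n/2})$.
\end{proof}

\noindent{\bf The nonharmonic component.} Let $g=g_0$, and suppose that $u\in\calD_\gamma$ is supported in $z>2$ and has $\Pi u=0$. We claim that
\begin{equation}\label{gap}
\|u\|_{\gamma-n/2}\le C\|u\|_{\calD_\gamma}.
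\end{equation}
Replacing $u$ by $\chi_Ru$, we may assume that the support is compact. With $w=z^{-2\gamma}$,
\[
\|u\|^2_{\gamma-n/2}=\langle wu,(dQ+Qd)u\rangle=\langle w\,\delta u-\iota_{\nabla w}u,Qu\rangle+\langle wu,Q\,du\rangle .
\]
By Lemma~\ref{lem:homotopy}, this is at most $C\|u\|_{\gamma-n/2}(\|\delta u\|_{\gamma-\kappa}+\|u\|_\gamma+\|du\|_{\gamma-\kappa})$, which proves \eqref{gap}.

If $u$ is supported in $z>R$, then $\|u\|_\gamma\le R^{-n/2}\|u\|_{\gamma-n/2}$. So \eqref{gap} and Lemma~\ref{lem:basic}(a) show that \eqref{E} holds on $\ker\Pi$ for every $\gamma$.

\medskip

\noindent{\bf The harmonic component.} The range of $\Pi$ is spanned over the functions of $z$ by products of $1$, $dz$, $\Theta$, $dz\wedge\Theta$ with harmonic forms on $D$. Rescale these products by powers of $z$ so that their lengths do not depend on $z$. We say that a form is homogeneous with \emph{exponent} $\lambda$ if it is $z^\lambda$ times a constant combination of them. By \eqref{lengths} and \eqref{dsplit}, in this basis $z^{q\kappa}P$ is a constant coefficient system in $z\partial_z$ with invertible leading coefficient. Its indicial roots, counted with multiplicity, are denoted $\calI(P)$.

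\begin{proposition}\label{prop:roots}
Let $k\le n$. Then $\calI(\Delta_k)=\calI(\Delta_{2n-k})$ consists of the following numbers $\lambda$ together with the numbers $1-\lambda$:
\[
\begin{array}{lll}
\lambda=-j/2, & j=k,\ k-2,\dots, & \text{with multiplicity } p_j;\\
\lambda=(j-m)/2, & j=k-1,\ k-3,\dots, & \text{with multiplicity } 2p_j;\\
\lambda=j/2-n, & j=k-2,\ k-4,\dots, & \text{with multiplicity } p_j.
\end{array}
\]
The roots $\calI(d+\delta)$ are the following numbers $\lambda$ together with the numbers $-m/2-\lambda$, for $0\le j\le m$:
\[
\begin{array}{ll}
\lambda=-j/2, & \text{with multiplicity } (n-j+1)p_j;\\
\lambda=j/2-n, & \text{with multiplicity } (n-j-1)p_j.
\end{array}
\]
All solutions of $Pu=0$ in $\ran\Pi$ are sums of homogeneous ones.
\end{proposition}

\begin{proof}
For $\alpha\in\calP^j$, the forms $\omega_D^l\wedge\alpha$ generate a block of $\ran\Pi$ of rank $4(n-j)$ which is preserved by $d$ and $\delta$. Put $\psi_j=z\omega_D-(m-j)\,dz\wedge\Theta$. The primitive forms in this block are spanned over the functions of $z$ by
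\begin{equation}\label{types}
\begin{array}{lll}
\text{(I)} & \alpha, & \text{exponent } -j/2;\\
\text{(II)} & z^j\,dz\wedge\alpha\ \text{ and }\ z^{j-m}\Theta\wedge\alpha, & \text{exponent } (j-m)/2;\\
\text{(III)} & z^{j-n}\psi_j\wedge\alpha=d(z^{j-m}\Theta\wedge\alpha),\quad j<m, & \text{exponent } j/2-n.
\end{array}
\end{equation}
Their nonzero products with powers of $\omega_C$ form a basis of the block. There are $n-j+1$, $2(n-j)$ and $n-j-1$ of these, respectively.

We have $\delta(f\alpha)=0$, $d(f\alpha)=f'\,dz\wedge\alpha$ and
\[
\delta(f\,dz\wedge\alpha)=-z^{j-m}(z^{-j}f)'\alpha .
\]
Hence $\alpha$, $z^{j+1}\alpha$, $z^jdz\wedge\alpha$ and $z^ndz\wedge\alpha$ are harmonic. The complex structure commutes with $\Delta$, so $z^{j-m}\Theta\wedge\alpha$ and $z\Theta\wedge\alpha$ are harmonic too, and therefore so is (III). The multiples of (III) by functions of $z$ are the only primitive forms of degree $j+2$ in the block, so $\Delta$ acts on them as a scalar operator. By formal self-adjointness, its two roots have sum $1$. Since $\omega_C\wedge$ commutes with $\Delta$ and preserves exponents, we have found a full set of solutions for each $\Delta_k$.

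The products of (I) and (III) with powers of $\omega_C$ are closed. These two families are preserved by $*$, so they are also coclosed. They give a full set of solutions of $d+\delta$ on the half of the block with degree congruent to $j$ mod $2$. On the other half, $d+\delta$ is the formal adjoint of this system.
\end{proof}

Note that all roots lie in $\frac12\ZZ$, that $\calI(P)$ is invariant under $\lambda\mapsto\lambda^*$, and that $-n/2$ and $1/2$ are not roots of any $\Delta_k$.

\begin{proposition}\label{prop:model}
Let $g=g_0$.

{\rm(a)} Let $\gamma_1<\gamma_2$ lie outside $\calI(P)$. If $u\in L^2_{\gamma_2}$ and $Pu\in L^2_{\gamma_1-q\kappa}$, then near infinity $u$ is the sum of an element of $L^2_{\gamma_1}$ and homogeneous solutions with exponents in $(\gamma_1,\gamma_2)$.

{\rm(b)} If $\gamma\notin\calI(P)$, then $P_\gamma$ is Fredholm and
\begin{equation}\label{index}
\ind P_\gamma=\frac12\sum_{\lambda\in\calI(P)}\sgn(\gamma-\lambda).
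\end{equation}
\end{proposition}

\begin{proof}
For (a), cut $u$ off to the end. The assertion for $\Pi u$ is the usual one for a constant coefficient system. If $(1-\Pi)u\in L^2_\gamma$ with $\gamma\ge\gamma_1$, then this form lies in $\calD_\gamma$, and hence in $L^2_{\gamma-n/2}$ by \eqref{gap}. After finitely many steps it lies in $L^2_{\gamma_1}$.

For (b), the Mellin transform gives \eqref{E} on $\ran\Pi$, and we have proved it on $\ker\Pi$. So $P_\gamma$ is Fredholm. Now restrict $P$ to the space of all $u$ as in (a), with target $L^2_{\gamma_1-q\kappa}$. This map has the same kernel as $P_{\gamma_2}$. It also has the same cokernel, because its target is dense in $L^2_{\gamma_2-q\kappa}$. Therefore $\ind P_{\gamma_2}-\ind P_{\gamma_1}$ is the number of roots in $(\gamma_1,\gamma_2)$. Together with $\ind P_\gamma=-\ind P_{\gamma^*}$, this gives \eqref{index}.
\end{proof}

\noindent{\bf The scalar Laplacian.} On functions we can prove \eqref{E} directly, with no perturbation argument. We use Hardy's inequality
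\begin{equation}\label{hardy}
\int|F|^2z^{-2a}\,\frac{dz}z\le\frac1{a^2}\int|zF'|^2z^{-2a}\,\frac{dz}z .
\end{equation}
It holds for compactly supported $F$ when $a\neq0$, and on $[2,\infty)$ when $F(2)=0$ and $a>0$.

\begin{lemma}\label{lem:scalar}
If $g$ is of Calabi type and $\gamma\ne0,1$, then \eqref{E} holds for $\Delta_0$.
\end{lemma}

\begin{proof}
Let $u\in\calC^\infty_c(\{z>R\})$ and $f=\Delta_0u$, and put $\sigma=*_gdu$, so that $d\sigma=-f\,dV$. Write $u=\bar u+u_\perp$ with $\bar u=\Pi u$. Since $u_\perp=Q\,du$,
\begin{equation}\label{sc1}
\|u_\perp\|_\gamma\le CR^{-n/2}\|du\|_{\gamma-\kappa},\qquad |z\bar u'|\le Cz^\kappa|du|_z .
\end{equation}
The flux $\Phi(z)=\int_{Y_z}\sigma$ satisfies $|z\Phi'|\le Cz^n|f|_z$. So \eqref{hardy} with $a=\gamma-1$ gives
\begin{equation}\label{sc2}
\int|\Phi|^2z^{2-2\gamma}\,\frac{dz}z\le C\|f\|^2_{\gamma-2\kappa}.
\end{equation}
With $w=z^{1-2\gamma}$, Stokes' theorem gives
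\[
\|du\|^2_{\gamma-\kappa}=\int w\,du\wedge\sigma=\int w\,\bar u'\Phi\,dz+\int w\,u_\perp f\,dV-\int u_\perp\,dw\wedge\sigma .
\]
By \eqref{sc1} and \eqref{sc2}, the right side is at most
\[
C\|du\|_{\gamma-\kappa}\|f\|_{\gamma-2\kappa}+CR^{-n/2}\|du\|^2_{\gamma-\kappa}.
\]
Thus $\|du\|_{\gamma-\kappa}\le C\|f\|_{\gamma-2\kappa}$ when $R$ is large. Finally, \eqref{sc1} and \eqref{hardy} with $a=\gamma$ give $\|u\|_\gamma\le C\|du\|_{\gamma-\kappa}$.
\end{proof}

\noindent{\bf The general case.} We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$. Suppose either that $g$ is $\calC^0$-Calabi and $P$ is $d+\delta$ or any $\Delta_k$, or that $g$ is of Calabi type and $P=\Delta_0$. Then $P_\gamma$ is Fredholm if and only if $\gamma$ is not one of the roots listed in Proposition~\ref{prop:roots}, and its index is then given by \eqref{index}. At each root the range is not closed.

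In particular, for every metric of Calabi type, $(\Delta_0)_\gamma$ is Fredholm exactly when $\gamma\ne0,1$. Its kernel consists of the constants if $\gamma>0$ and is trivial if $\gamma<0$. Its cokernel is one-dimensional if $\gamma<1$ and trivial if $\gamma>1$.
\end{theorem}

\begin{proof}
Let $\gamma\notin\calI(P)$. If $g$ is $\calC^0$-Calabi, the metrics $\chi_Rg_0+(1-\chi_R)g$ converge uniformly to $g_0$ as $R\to\infty$. By Proposition~\ref{prop:model} and Lemma~\ref{lem:cont}, their operators are Fredholm for large $R$. They agree with $g$ near infinity, so $P_\gamma$ is Fredholm for $g$ by Lemma~\ref{lem:basic}(d). In the scalar case, use Lemma~\ref{lem:scalar} instead.

The same reasoning applies to each of the metrics $(1-t)g_0+tg$, so by Lemma~\ref{lem:cont} the index is that of $g_0$. This index jumps at each root, so $P_\gamma$ cannot be Fredholm there, again by Lemma~\ref{lem:cont}. The kernels of $P_\gamma$ and $P_{\gamma^*}$ are finite dimensional even at a root, since they are contained in kernels at larger weights. So the range is not closed there.

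For functions, $\calI(\Delta_0)=\{0,1\}$. Lemma~\ref{lem:basic}(b) identifies the kernel when $\gamma\le1/2$, and duality and \eqref{index} give the rest.
\end{proof}

As $\gamma$ increases, the kernel can only grow and the cokernel can only shrink. Hence both are constant between consecutive roots.

\begin{remark}
When $n=2$, the space $x^cL^2$ of \cite{MZ}, with $x=1/z$, is $L^2_{-c-1}$. The weights $c=-1,-2$ excluded in \cite[Theorem~1]{MZ} are thus our $\gamma=0,1$. That theorem places separate weights on two summands of $\ker\Pi$ in the target. These summands contribute no roots, and the splitting is not respected by a perturbation which is merely $o(1)$. This is why we use a single weight and the graph domain.
\end{remark}

\begin{remark}
Quasi-isometry does not suffice for forms. For the metric $c^2z^mdz^2+zg_D+z^{-m}\Theta^2$, the form $z^a\Theta$ is harmonic when $a(a+m-1)=c^2m$. Cutting it off on long intervals in $\log z$ shows that \eqref{E} fails at $\gamma=a+m/2$, and this weight varies with $c$.
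\end{remark}

\section{Hodge cohomology}
Let $H^k_!$ be the image of $H^k_c(M)\to H^k(M)$, and let $b^k_!$ be its dimension. Integration gives a nondegenerate pairing $a\cdot b$ between $H^k_!$ and $H^{2n-k}_!$. Let $r_k$ be the rank of the restriction $H^k(M)\to H^k(Y)$. Poincar\'e duality gives $r_k+r_{2n-1-k}=b_k(Y)$.

By the Gysin sequence and hard Lefschetz, $H^k(Y)$ is represented by the following space $\calY^k$ of closed forms, which have exponent $e_k$:
\[
\begin{array}{lll}
\calY^k=\calP^k, & e_k=-k/2, & \text{if } k<n;\\
\calY^k=\Theta\wedge *_D\calP^{2n-1-k},\quad & e_k=(n-k)/2,\quad & \text{if } k\ge n.
\end{array}
\]
Thus classes of degree less than $n$ are pulled back from $D$, while pullbacks of degree at least $n$ vanish. Note that $-n/2<e_k\le0$ for $0\le k\le 2n-1$.

\subsection{$L^2$ harmonic forms}
Let $\mathsf L=\omega_D\wedge$, acting on harmonic forms on $D$. Let $\mathsf L^{-1}$ be its generalized inverse, which vanishes on $(\ran\mathsf L)^\perp=\bigoplus\calP^j$. Define
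\[
Q'=Q+\Theta\wedge\mathsf L^{-1}\Pi .
\]
By \eqref{lengths} and \eqref{dsplit},
\begin{equation}\label{Qprime}
dQ'+Q'd=1-\Pi_\calY,\qquad |Q'u|_z\le Cz^\kappa|u|_z,
\end{equation}
where $\Pi_\calY$ is the orthogonal projection onto $\calY\oplus dz\wedge\calY$ on each slice.

\begin{lemma}\label{lem:poincare}
Any smooth closed $k$-form $u$ on $\{z\ge2\}$ can be written as
\[
u=\eta+d\phi,\qquad \phi=Q'u+F,
\]
where $\eta\in\calY^k$ satisfies $|\eta|_z\le|u|_z$, and $F$ is a function of $z$ with values in $\calY^{k-1}$. If $u\in L^2_\gamma$ with $\gamma\le e_k$, then $\eta=0$. If $u\in L^2$, then $\eta=0$ and $\phi\in L^2_{1/2}$.
\end{lemma}

\begin{proof}
The form $\Pi_\calY u=\eta+dz\wedge\eta'$ is closed, so $\eta$ does not depend on $z$. Set $F=\int_2^z\eta'$. The last assertion follows from \eqref{Qprime} and from \eqref{hardy} with $a=1/2-e_{k-1}>0$.
\end{proof}

\begin{theorem}\label{thm:L2}
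If $g$ is of Calabi type, then $u\mapsto[u]$ is an isomorphism $L^2\calH^k\to H^k_!$ for every $k$.
\end{theorem}

\begin{proof}
Let $u\in L^2\calH^k$. By Lemma~\ref{lem:poincare}, $u=u_c+d\phi$, with $u_c$ compactly supported and $\phi\in L^2_{1/2}$. Thus $[u]\in H^k_!$. Since $d(\chi_R\phi)\to d\phi$ in $L^2$,
\[
\|u\|^2=\int u_c\wedge *u=[u]\cdot[*u].
\]
This proves injectivity. Conversely, by the Kodaira decomposition a smooth closed $L^2$ form differs from its harmonic projection by an $L^2$ limit of forms in $d\,\calC^\infty_c$. The two therefore have the same pairing with $H^{2n-k}_c(M)$, and so the same class.
\end{proof}

\begin{corollary}\label{cor:TY}
For a Tian--Yau metric on $M=X\setminus D$ and $k\le n$, there is an isomorphism
\[
L^2\calH^k\cong\ker\big(i^*:H^k(X)\to H^k(D)\big)
\]
which preserves $(p,q)$ types. In particular, $\dim L^2\calH^n=b_n(X)-b_{n-2}(D)$.
\end{corollary}

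\begin{proof}
The image of $H^k_c(M)\to H^k(X)$ is $\ker i^*$, and the kernel of $H^k(X)\to H^k(M)$ is $i_*H^{k-2}(D)$. The map $i^*i_*$ is multiplication by an ample class. It is injective for $k\le n$ and bijective for $k=n$. Hence restriction identifies $\ker i^*$ with $H^k_!$, and $i^*$ is onto in degree $n$.

By the $\partial\delbar$-lemma on $D$, a class of type $(p,q)$ in $\ker i^*$ has a smooth closed $(p,q)$ representative on $X$ whose pullback to $D$ is zero. The length of this form in the Tian--Yau metric is $O(|s|z^N)$ for some $N$, so it lies in $L^2$. Its harmonic projection has the same class and the same type.
\end{proof}

\begin{remark}
An $\mathrm{ALH}^*_b$ instanton is the complement of an elliptic curve in a weak del Pezzo surface of degree $b$ \cite{hsvz2}. So $b_2(X)=10-b$ and $\dim L^2\calH^2=9-b$. The number $11-b$ in \cite[\S5]{MZ} is $\dim H^2(M)$. The two extra classes restrict nontrivially to $Y$, and by Lemma~\ref{lem:poincare} they have no $L^2$ representative. The value $9-b$ agrees with the one used in the moduli count in \cite[\S7]{MZ}.
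\end{remark}

\subsection{Weights between $-n/2$ and $1/2$}
Since $\dim\calH^k_\gamma=\ind(\Delta_k)_\gamma+\dim\calH^k_{1-\gamma}$, it suffices to compute the kernel for $\gamma\le1/2$. Using the Hodge star, we may also assume that $k\le n$. We write $[a>b]$ for the number which is $1$ if $a>b$ and $0$ otherwise.

\begin{lemma}\label{lem:decomp}
Let $g$ be $\calC^0$-Calabi and $\gamma\in(-n/2,1/2)\setminus\frac12\ZZ$. Every $f\in L^2_\gamma$ can be written as $f=dv+f'$, with $v\in\calD_{\gamma+\kappa}$ and $\delta f'=0$.
\end{lemma}

\begin{proof}
The functional $\phi\mapsto\langle f,d\phi\rangle$ is bounded on $\calD_{1-\gamma-\kappa}$. Since $1-\gamma-\kappa<1/2$, the harmonic forms in this space are closed, so the functional vanishes on them. By Theorem~\ref{thm:main} and Lemma~\ref{lem:weak}, there is $v\in\calD_{\gamma+\kappa}$ with $\Delta v=\delta f$. Then $\delta v\in L^2_\gamma$ is harmonic, hence closed, and so $\delta(f-dv)=0$.
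\end{proof}

\begin{theorem}\label{thm:weighted}
Let $g$ be $\calC^0$-Calabi, $k\le n$ and $\gamma\in[-n/2,1/2]\setminus\calI(\Delta_k)$. Then
\[
\dim\calH^k_\gamma=b^k_!+r_k\,[\gamma>e_k]+r_{2n-k}\,[\gamma>e_{2n-k}]+\sum_{j=k-2,\,k-4,\dots}p_j\,[\gamma>-j/2].
\]
\end{theorem}

\begin{proof}
Both sides are constant between roots, so we may assume that $\gamma\notin\frac12\ZZ$. Restrict the operator $A_g$ of \eqref{Ag} to pairs of closed forms of degrees $k$ and $2n-k$. Its kernel is $\calH^k_\gamma$, and it is surjective by Lemma~\ref{lem:decomp}. The kernel of a continuous family of surjections has constant dimension. Using the path $(1-t)g_0+tg$, we may therefore assume that $g=g_0$.

The homogeneous harmonic forms with exponent in $(-n/2,1/2)$ are spanned by the products of (I) and (II) in \eqref{types} with powers of $\omega_C$. Those from (I) are closed and coclosed. The forms $\omega_C^l\wedge z^jdz\wedge\alpha$ are closed, while $\omega_C^l\wedge z^{j-m}\Theta\wedge\alpha$ is closed only for the largest value $l=m-j$. The star interchanges these two families and replaces $l$ by $m-j-l$. Hence the closed and coclosed $k$-forms among them make up
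\begin{equation}\label{Sk}
\calY^k\ \oplus\ *\calY^{2n-k}\ \oplus\ \bigoplus_{l\ge1}\omega_C^l\wedge\calP^{k-2l}.
\end{equation}
Since $\omega_C$ is exact, the second and third summands consist of exact forms, and so do the Hodge duals of the first and third.

Let $u\in\calH^k_\gamma$. By Proposition~\ref{prop:model}(a), near infinity $u$ differs by an $L^2$ form from a sum $u_\infty$ of homogeneous harmonic forms with exponents in $(-n/2,\gamma)$. The difference lies in $\calD_{-n/2}$ by Lemma~\ref{lem:basic}(a). Since $du=\delta u=0$, comparing growth rates shows that $du_\infty=\delta u_\infty=0$. So $u_\infty$ lies in \eqref{Sk}. By Lemma~\ref{lem:poincare}, the classes of $u_\infty$ and $*u_\infty$ on $Y$ are those of $u$ and $*u$, so they extend to $M$.

Conversely, let $u_\infty$ be an element of \eqref{Sk} with exponents less than $\gamma$. Suppose that there are closed forms $c$ and $c'$ on $M$ which equal $u_\infty$ and $*u_\infty$ near infinity. Then $c-*^{-1}c'$ has compact support. Write it as $dv+f'$, using Lemma~\ref{lem:decomp} at the weight $-n/2+1/4$. The form
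\[
u=c-dv=*^{-1}c'+f'
\]
is closed and coclosed. There are no roots in $[-n/2,-n/2+1/4]$, so it lies in $\calH^k_\gamma$ and has asymptotic part $u_\infty$.

The kernel of $u\mapsto u_\infty$ is $L^2\calH^k$, and we have just described its image. The formula now follows from Theorem~\ref{thm:L2}.
\end{proof}

\subsection{The remaining weights for K\"ahler metrics}
For $\gamma<-n/2$ the question is how fast an $L^2$ harmonic form decays. The answer involves the K\"ahler class. For $0\le j\le n-2$, define
\[
\ell_j:H^j(M)\to H^{2n-j-2}(M),\quad \ell_j(\beta)=[\omega]^{m-j}\cup\beta,\qquad t_j=\rank\ell_j-b^j_! .
\]

\begin{theorem}\label{thm:kahler}
Let $g$ be $\calC^0$-Calabi K\"ahler. Then $r_j=p_j$ for $j\le n-2$, and $r_j=0$ for $j>n$. If $k\le n$ and $\gamma\le-n/2$ is not a root of $\Delta_k$, then
\[
\dim\calH^k_\gamma=b^k_!-\sum_{j=k-2,\,k-4,\dots}t_j\,[j/2-n>\gamma].
\]
Together with Theorems~\ref{thm:main} and~\ref{thm:weighted}, this determines the dimensions of the kernel and cokernel of every $(\Delta_k)_\gamma$ which is Fredholm.
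\end{theorem}

\begin{proof}
We first note that $[\omega]|_Y$ is pulled back from $D$. This is automatic if $n\ge3$. If $n=2$, then $e_2=0$ and $|\omega-\omega_C|\to0$, so the class vanishes by Lemma~\ref{lem:poincare}. Consequently $\ell_j$ takes values in $H^{2n-j-2}_!$.

Next let $n<i<2n$. A class in $H^i(M)$ has a representative which lies in $\calY^i$ near infinity. By Lemma~\ref{lem:decomp}, it then has a representative $v\in\calH^i_{e_i+1/4}$. The Lefschetz decomposition gives $v=\omega\wedge v'$ with $v'\in\calH^{i-2}_{e_i+1/4}$. If $i\ge n+2$, then $e_{i-2}=e_i+1$, so $[v']|_Y=0$. If $i=n+1$, then $[v']|_Y$ is pulled back from $D$, and hence so is $[v]|_Y$. In both cases $[v]|_Y=0$. Thus $r_i=0$, and by duality $r_j=p_j$ for $j\le n-2$.

The Lefschetz decomposition preserves each $\calH^k_\gamma$, so it remains to study primitive $L^2$ harmonic forms. For $k\le1$ there are no roots below $-n/2$, and there is nothing to prove. Let $k=j+2$ with $0\le j\le n-2$. There are no roots in $(j/2-n,-n/2]$, so $\calH^k_\gamma=L^2\calH^k$ for $\gamma$ in this interval.

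A form $u\in L^2\calH^k$ is primitive if and only if $\omega^{m-j}\wedge u=0$. By Theorem~\ref{thm:L2}, this means that $[u]$ annihilates $\ell_j(H^j_!)$. That space has dimension $b^j_!$, since $\omega^{m-j}\wedge$ is injective on $j$-forms. Hence
\[
U=\{u\in L^2\calH^k:\ [u]\cdot\ran\ell_j=0\}
\]
has codimension $t_j$ in the space of primitive forms. We shall show that a primitive $u$ which lies in $L^2_{j/2-n}$ belongs to $U$, and that every element of $U$ lies in every $L^2_\gamma$. This will prove the theorem.

Let $u$ be primitive, and write $u=d\phi$ on the end, with $\phi=Q'u+F$ as in Lemma~\ref{lem:poincare}. The form $F(z)$ is closed on $Y$, so $\int_{Y_z}F\wedge w=0$ whenever $w$ is exact on the end. Let $\beta$ be a closed $j$-form on $M$ which equals $\beta_0\in\calP^j$ near infinity. Since $u\wedge\omega^{m-j}=0$, Stokes' theorem gives, for all large $z$,
\begin{equation}\label{flux}
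[u]\cdot\ell_j[\beta]=-\int_{Y_z}Q'u\wedge\omega^{m-j}\wedge\beta_0 .
\end{equation}
By \eqref{slice} and \eqref{Qprime}, the right side is $O(z^{n-j/2}|u|_z)$. If $u\in L^2_{j/2-n}$, this tends to zero along a sequence, and so $u\in U$.

Now suppose that $u\in U$. It differs by $o(1)|u|$ from a form which is primitive for the model. Hence, up to an error $o(1)|u|_z$, the form $\Pi u$ lies in
\[
\calP^k\oplus dz\wedge\calP^{k-1}\oplus\Theta\wedge\calP^{k-1}\oplus\psi_j\wedge\calP^j .
\]
The operator $\Theta\wedge\mathsf L^{-1}$ kills the first three summands and sends $\psi_j\wedge\alpha$ to $z\Theta\wedge\alpha$. Also $|Qu|_z=o(z^\kappa)|u|_z$. Thus there is $a(z)\in\calP^j$ with
\[
|Q'u-\Theta\wedge a(z)|_z=o(z^\kappa)|u|_z .
\]
Because $r_j=p_j$, every $\beta_0\in\calP^j$ occurs in \eqref{flux}, and the left side there vanishes. We obtain
\[
z^{m-j}\int_Y\Theta\wedge a(z)\wedge\omega_D^{m-j}\wedge\beta_0=o(z^{n-j/2})|u|_z\qquad\text{for all }\beta_0\in\calP^j .
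\]
This pairing on $\calP^j$ is nondegenerate, so $\|a(z)\|_{L^2(D)}=o(z^{1+j/2})|u|_z$. Therefore $|Q'u|_z=o(z^\kappa)|u|_z$.

Finally, set $I(R)=\int_{z>R}|u|^2\,dV$, so that $-I'(R)$ is comparable to $R^m|u|_R^2$. The form $*u$ is exact on the end and $\phi\in L^2_{1/2}$, so
\[
I(R)=-\int_{Y_R}Q'u\wedge *u=o(R^n)|u|_R^2=o(R)\,|I'(R)| .
\]
Hence $I(R)$ decays faster than any power of $R$.
\end{proof}

For example, on an $\mathrm{ALH}^*_b$ instanton every $L^2$ harmonic $2$-form decays rapidly if $[\omega]=0$. If $[\omega]\ne0$, the rapidly decaying ones form the hyperplane orthogonal to $[\omega]$.

\section{Rigidity of Tian--Yau metrics}
Assume from now on that $g_D$ is Ricci-flat and that $D$ has a parallel holomorphic volume form $\Omega_D$. Then $\Omega_C=\vartheta\wedge\Omega_D$ is parallel, and $(g_C,\omega_C,\Omega_C)$ determines a spin structure on the end. Its spinor bundle is $S=\Lambda^{0,*}$ and its Dirac operator is $\Dir=\sqrt2(\delbar+\delbar^*)$, with $\Dir^2=\nabla^*\nabla=\Delta$. We call a spin structure on $M$ \emph{compatible} if it restricts to this one. Every Tian--Yau space has a compatible spin structure.

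\begin{theorem}\label{thm:rigid}
Suppose that $M$ has a compatible spin structure. Let $g$ be a metric with $\scal\ge0$ such that
\begin{equation}\label{C1}
|g-g_C|+z^\kappa|\nabla^{g_C}g|\to0\qquad\text{as } z\to\infty .
\end{equation}
Then the holonomy of $g$ is contained in $\mathrm{SU}(n)$. Moreover, $h^{0,j}(D)=0$ for $0<j<m$.
\end{theorem}

\begin{proof}
We begin with $g_0$, whose connection and Dirac operator we denote by $\nabla^0$ and $\Dir_0$. By the Lichnerowicz formula, the domain of $(\Dir_0)_\gamma$ is
\[
H^1_\gamma=\{\phi\in L^2_\gamma:\nabla^0\phi\in L^2_{\gamma-\kappa}\}.
\]
On the end, $\Dir_0$ commutes with $\Pi$, and $\|\Dir_0\phi\|^2=\|d\phi\|^2+\|\delta\phi\|^2$ for compactly supported $\phi$. So \eqref{gap} applies on $\ker\Pi$. The spinors in $\ran\Pi$ are spanned over the functions of $z$ by
\begin{equation}\label{spinors}
\alpha\quad\text{and}\quad z^{j-m}\overline\vartheta\wedge\alpha,\qquad \alpha\ \text{a harmonic $(0,j)$-form on } D .
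\end{equation}
Both are annihilated by $\Dir_0$, the second because it is a multiple of $\Dir_0(z^{j+1}\alpha)$. Their exponents are $-j/2$ and $(j-m)/2$, all of which are less than $1/2$. The proof of Proposition~\ref{prop:model} now applies without change. It shows that $\Dir_0:H^1_{1/2}\to L^2$ is Fredholm, with index
\[
\nu=\sum_{j=0}^m h^{0,j}(D)\ge2 .
\]

Identify the spinor bundles of the metrics $g_t=(1-t)g_0+tg$ isometrically, as in \cite{BG}. Then
\[
|(\nabla^t-\nabla^0)\phi|\le C|\nabla^0g||\phi|,\qquad
|(\Dir_t-\Dir_0)\phi|\le C\big(|g-g_0||\nabla^0\phi|+|\nabla^0g||\phi|\big).
\]
By \eqref{C1}, the operators $\Dir_t:H^1_{1/2}\to L^2$ form a norm continuous family. Each satisfies $\|\phi\|_{H^1_{1/2}}\le C\|\Dir_t\phi\|_{L^2}$ for $\phi$ supported sufficiently far out, and so has finite dimensional kernel and closed range. The index of a continuous family of semi-Fredholm operators is constant. Hence $\calS=\ker\Dir_1$ has dimension at least $\nu$.

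For $\phi\in\calS$, the Lichnerowicz formula for $g$ gives
\[
\|\nabla(\chi_R\phi)\|^2\le\|\Dir_1(\chi_R\phi)\|^2=\big\|\,|d\chi_R|\,\phi\big\|^2 .
\]
The right side tends to zero because $\phi\in L^2_{1/2}$. So $\calS$ consists of parallel spinors.

It remains to find a pure one. On the end, split $S=S'\oplus S''$, where $S'=\Lambda^{0,0}\oplus\Lambda^{0,n}$ and $S''$ is the sum of the other degrees. This splitting is $\nabla^0$-parallel. The spinors in \eqref{spinors} with exponent $0$ are exactly those in $S'$. So \eqref{hardy} and \eqref{gap} give
\[
\|\phi\|_0\le C\|\nabla^0\phi\|_{-\kappa}
\]
for compactly supported sections of $S''$ with support sufficiently far out.

If $\phi\in\calS$, then $|\phi|$ is constant and $|\nabla^0\phi''|=o(z^{-\kappa})$. Apply the last estimate to $\phi''$, multiplied by a cutoff which equals $1$ for $\tau\le\log z\le2\tau$ and vanishes outside $\tau-1\le\log z\le2\tau+1$. The result is
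\[
\int_{\tau}^{2\tau}|\phi''|_z^2\,d\log z=o(\tau).
\]
Summing over a basis of $\calS$, we find points $x_i\to\infty$ such that $\phi''(x_i)\to0$ for every $\phi\in\calS$. Since $S'$ has rank two, it follows that $\dim\calS=\nu=2$. This gives the statement about $h^{0,j}(D)$.

Furthermore, in frames adapted to the model, the planes $\calS_{x_i}$ converge to $S'$. By parallel transport, all of these planes lie in a single orbit of $\mathrm{Spin}(2n)$. This orbit is compact, so it contains $S'$. Hence $\calS$ contains a nonzero pure spinor. The stabilizer of such a spinor is $\mathrm{SU}(n)$ \cite[\S IV.9]{LaM}.
\end{proof}

We combine this with \cite[Theorem~1.1]{hsvz2}. That theorem concerns a Calabi--Yau structure $(I,\omega,\Omega)$ which, with all of its derivatives, approaches a Calabi model at the rate $e^{-\epsilon z^{n/2}}$ for some $\epsilon>0$. It says that the manifold then compactifies to a weak Fano manifold, and that the structure arises from the generalized Tian--Yau construction.

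\begin{corollary}
In Theorem~\ref{thm:rigid}, suppose that $g-g_C$ and all of its derivatives are $O(e^{-\epsilon z^{n/2}})$. Then, up to scale, $(M,g)$ is a Tian--Yau space on the complement of an anticanonical divisor in a weak Fano manifold.
\end{corollary}

\begin{proof}
For $\phi\in\calS$, the tensor $\nabla^0\phi$ and its derivatives decay at the same rate. The slices $Y_z$ have polynomially bounded diameter. So the two components of $\phi'$ in a parallel frame of $S'$, and the function $|\phi''|$, converge to constants at this rate, after decreasing $\epsilon$. The last constant is zero.

Taking limits therefore defines an isometry from $\calS$ to the space of parallel sections of $S'$. Choose $\phi$ with limit $1\in\Lambda^{0,0}$. Its $\mathrm{Spin}(2n)$-orbit is closed and independent of the point, so $\phi$ is pure. The Calabi--Yau structure which it defines depends algebraically on $g$ and $\phi$. It thus satisfies the hypothesis of the theorem just quoted.
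\end{proof}

Compatibility of the spin structure persists when the model is deformed. So every Ricci-flat deformation of a Tian--Yau metric which satisfies \eqref{C1}, for the same model or a deformed one, is Calabi--Yau. In dimension four, the hyperK\"ahler deformations considered in \cite{MZ} are thus the only Ricci-flat ones with these asymptotics.

\begin{remark}
The spin hypothesis cannot be omitted from Theorem~\ref{thm:rigid}. The K\"ahler metric
\[
f(z)^{-1}z^mdz^2+z\,g_D+f(z)z^{-m}\Theta^2
\]
has scalar curvature $-z^{-m}f''$. Let $f$ be smooth and concave on $[1,\infty)$, with $f=1$ for large $z$, with $f(1)=0$, and with $f'(1)$ equal to $4\pi$ divided by the period of $T$. The metric then closes up smoothly at $z=1$, on the total space of a line bundle over $D$. It equals $g_C$ near infinity, and its scalar curvature is nonnegative but not identically zero.
\end{remark}

\end{document}
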